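\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ei}{\mathtt{ei}}
\newcommand{\es}{\mathtt{es}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\mb}{\overline{m}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\wu}{\underline{w}}
\newcommand{\IP}{\mathcal{I}_{\mathrm{PAM}}}
\newcommand{\IK}{\mathcal{I}_{\text{\rm F-KPP}}}

\title{Log-distance of F-KPP fronts in a random medium\\ via an explicit subsolution}
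\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the F-KPP equation in a bounded, stationary and mixing random
medium. Drewitz and Schmitz proved that its front stays within a logarithmic
distance of the front of the parabolic Anderson model. We give a short proof of
their theorem in its full generality. The lower bound on the non-linear front
comes from an explicit subsolution, and the randomness of the medium enters it
through a single exponential moment estimate. Branching processes, second
moments and local limit theorems are not needed. The invariance principles for
the two fronts follow as a corollary.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The homogeneous F-KPP equation}

The equation $w_t=\frac12w_{xx}+w(1-w)$ was introduced by Fisher \cite{Fi} and
by Kolmogorov, Petrovskii and Piskunov \cite{KPP} to describe the spread of an
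advantageous gene. Started from $\one_{(-\infty,0]}$, its solution develops a
front, which Bramson \cite{Br} located at
$\sqrt2\,t-\frac{3}{2\sqrt2}\ln t+O(1)$. For the linearized equation
$u_t=\frac12u_{xx}+u$, a Gaussian tail estimate puts the front at
$\sqrt2\,t-\frac{1}{2\sqrt2}\ln t+O(1)$. The non-linearity thus causes a delay
of order $\ln t$.

\subsection{The F-KPP equation in a random medium and its linearization}

Let $\xi=(\xi(x))_{x\in\R}$ be a positive stochastic process on
$(\Omega,\F,\p)$. We study
\begin{equation}\label{KPP}\tag{F-KPP}
w_t=\tfrac12w_{xx}+\xi(x)F(w),\qquad w(0,\cdot)=w_0,
\end{equation}
together with the parabolic Anderson model
\begin{equation}\label{PAM}\tag{PAM}
u_t=\tfrac12u_{xx}+\xi(x)u,\qquad u(0,\cdot)=u_0.
\end{equation}
For levels $\e\in(0,1)$ and $M>0$, the two fronts are
\[
m(t):=\sup\{x\in\R:w(t,x)\ge\e\},\qquad
\mb(t):=\sup\{x\in\R:u(t,x)\ge M\}.
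\]

\subsection{Summary of results}

Although $m(t)$ and $\mb(t)$ typically fluctuate on the scale $\sqrt t$,
Drewitz and Schmitz \cite{DS} showed that their difference is at most
logarithmic. The purpose of this article is to simplify the proof. We establish
the following two statements.
\begin{enumerate}
\item Almost surely, $-C\le\mb(t)-m(t)\le C_1\ln t+C$ for all large $t$, with
non-random $C$ and $C_1$; see Theorem~\ref{th:main}.
\item Both fronts obey the same invariance principle; see
Corollary~\ref{cor:inv}.
\end{enumerate}

\subsection{Assumptions and notation}

Our hypotheses on $F$ and $\xi$ are those of \cite{DS}. The non-linearity
satisfies
\begin{equation}\label{SC}\tag{SC}
\begin{gathered}
F\in C^1([0,1]),\quad F(0)=F(1)=0,\quad 0<F(w)\le w\ \text{ for }w\in(0,1),\\
F'(0)=1,\quad F'(1)<0,\quad \limsup_{w\downarrow0}\frac{1-F'(w)}{w}<\infty.
\end{gathered}
\end{equation}
Hence $\widetilde F(w):=F(w)/w$, with $\widetilde F(0):=1$, is a continuous
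function from $[0,1]$ to $[0,1]$, and there is $K=K(F)<\infty$ such that
\begin{equation}\label{eq:K}
F(w)\ge w-Kw^2\qquad\text{for all }w\in[0,1].
\end{equation}

Throughout, $\xi$ is stationary, has H\"older continuous paths, and fulfills
\begin{equation}\label{BDD}\tag{BDD}
0<\ei\le\xi(x)\le\es<\infty\qquad\text{for all }x\in\R
\end{equation}
with constants $\ei$ and $\es$. It is also $\psi$-mixing. Writing
$\F_j:=\sigma(\xi(x):x\le j)$ and $\F^k:=\sigma(\xi(x):x\ge k)$, we will use the
following part of this assumption: there is a non-increasing $\psi$ with
$\sum_{k\ge1}\psi(k)<\infty$ such that
\begin{equation}\label{MIX}\tag{MIX}
\big|\E[Y\,|\,\F^k]-\E[Y]\big|\le\psi(k-j)\,\E[|Y|]
\end{equation}
for all integers $j\le k$ and all integrable $\F_j$-measurable $Y$. In
particular, $\xi$ is ergodic under the unit shift.

The initial conditions are non-random and measurable. We write $u_0\in\IP$ if
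$\delta'\one_{[-\delta',0]}\le u_0\le C'\one_{(-\infty,0]}$ for some
$\delta'\in(0,1)$ and $C'>1$. We write $w_0\in\IK$ if
$0\le w_0\le\one_{(-\infty,0]}$ and $w_0$ is not Lebesgue-a.e.\ zero. These
classes contain the ones in \cite{DS}.

Under $P_x$, let $B$ be a Brownian motion started at $x$, and let $H_y$ be its
hitting time of $y$. Solutions are understood in the Feynman-Kac sense:
\begin{align}
u(t,x)&=E_x\Big[e^{\int_0^t\xi(B_s)\diff s}\,u_0(B_t)\Big],\label{eq:FKu}\\
w(t,x)&=E_x\Big[e^{\int_0^t\xi(B_s)\widetilde F(w(t-s,B_s))\diff s}\,w_0(B_t)\Big].
\label{eq:FKw}
\end{align}
The function $w$ takes values in $[0,1]$ and solves \eqref{KPP} classically for
$t>0$; see Appendix~\ref{app}.

\subsection{The linear equation}

It is known that the Lyapunov exponent
$\Lambda(v):=\lim_{t\to\infty}\frac1t\ln u(t,vt)$, $v\ge0$, exists $\p$-a.s.,
depends neither on the realization of $\xi$ nor on $u_0\in\IP$, and changes
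sign from positive to negative at its unique zero $v_0>0$. We need these facts
only as the definition of $v_0$. For $\lambda>\es$, define
$\Phi_\lambda:\R\to\R$ by $\Phi_\lambda(0)=0$ and
\begin{equation}\label{eq:Phi}
e^{-(\Phi_\lambda(x)-\Phi_\lambda(y))}
=E_x\Big[e^{\int_0^{H_y}(\xi(B_s)-\lambda)\diff s}\Big],\qquad y\le x.
\end{equation}
This is consistent by the strong Markov property. Set
$\mu(\lambda):=\E[\Phi_\lambda(1)]$ and
$v_c:=1/\lim_{\lambda\downarrow\es}\mu'(\lambda)$, where $1/\infty:=0$. The
function called $L(\eta)$ in \cite{DS} equals $-\mu(\es-\eta)$, so $v_c$ is
their critical velocity $1/L'(0-)$. As in that article, we require
\begin{equation}\label{VEL}\tag{VEL}
v_0>v_c.
\end{equation}
Lemma~\ref{le:crit} then supplies a $\lambda>\es$ with
$\lambda\mu'(\lambda)=\mu(\lambda)$. For this $\lambda$, we define the
\emph{reference front} $X(t)$ as the unique solution of
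$\Phi_\lambda(X(t))=\lambda t$.

\subsection{The non-linear equation}

The next result contains the main theorem of \cite{DS} (Theorem~1.4 in the
first arXiv version, Theorem~1.5 in the journal version).

\begin{theorem}\label{th:main}
Assume \eqref{VEL}. There is a constant $C_1\in(0,\infty)$, depending only on
the law of $\xi$, with the following property. For all $F$ satisfying
\eqref{SC}, $M>0$, $\e\in(0,1)$, $u_0\in\IP$ and $w_0\in\IK$, there are a
non-random $C=C(\e,M,u_0)>0$ and a $\p$-a.s.\ finite random time $\mathcal T$
such that
\begin{equation}\label{eq:chain}
X(t)-C_1\ln t\ \le\ m(t)\ \le\ \mb(t)+C\ \le\ X(t)+2C
\qquad\text{for all }t\ge\mathcal T.
\end{equation}
In particular,
\begin{equation}\label{eq:main}
-C\le\mb(t)-m(t)\le C_1\ln t+C\qquad\text{for all }t\ge\mathcal T.
\end{equation}
If $w_0=u_0$ and $M\le\e$, then $m(t)\le\mb(t)$ for all $t\ge0$.
\end{theorem}

Since $X$ is the inverse of an additive functional of $\xi$, we also recover
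the invariance principles for the fronts from \cite{DS}.

\begin{corollary}\label{cor:inv}
In the setting of Theorem~\ref{th:main}, let
$\sigma^2:=v_0\,\mu(\lambda)^{-2}\lim_{n}\frac1n\operatorname{Var}\Phi_\lambda(n)
\in[0,\infty)$. As $n\to\infty$, the processes
$t\mapsto n^{-1/2}(X(nt)-v_0nt)$ converge in $\p$-distribution in
$C([0,\infty))$ to $\sigma$ times a standard Brownian motion. Replacing $X$ by
$m\vee0$ or by $\mb\vee0$ changes these processes by an amount that $\p$-a.s.\
tends to zero locally uniformly in $t$.
\end{corollary}

\subsection{Discussion and earlier work}

The proof in \cite{DS} adapts the method that \v Cern\'y and Drewitz \cite{CD}
developed for branching random walk. It starts with random tilting parameters,
exact large deviations, and perturbation lemmas in time and space, the latter
proved in \cite{CDS}. It then applies the second moment method to a branching
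Brownian motion. The first moment requires a long multi-scale estimate for a
random walk staying above a random barrier, a problem also studied by Mallein
and Mi\l o\'s \cite{MM}. Further steps, one of which uses Bramson's convergence
theorem, deal with general $w_0$ and $F$. Hou, Ren and Song \cite{HRS} prove a
related logarithmic bound for the maximal particle, again with a multi-scale
barrier estimate. The works \cite{CDO,CDa} address a different question, the
tightness of that maximum.

Our proof uses one value of $\lambda$ and has three steps.
\begin{enumerate}
\item In a suitable coordinate, the curve $X$ becomes the graph of a centered
process $W$. On $[0,n]$, this process has a majorant of Dirichlet energy
$O(\ln n)$ that nearly touches it at both ends (Lemma~\ref{le:maj}).
\item In a tube resting on this majorant there is an explicit subsolution to
\eqref{KPP}, whose decay is governed by the energy (Lemma~\ref{le:seed}). It
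follows that $w$ is at least $n^{-\gamma}$ near $n$ when $X$ gets there. After
a further time $O(\ln n)$, it exceeds $\e$.
\item The bound $m\le\mb+C$ follows from an estimate that holds for every
bounded medium (Proposition~\ref{pr:pert}). Its proof shifts one crossing time
of the Brownian motion by one unit.
\end{enumerate}

Several ingredients are borrowed. The exponential solutions
$e^{\lambda t-\Phi_\lambda(x)}$ go back to G\"artner and Freidlin \cite{GF,Fr}
and are central in \cite{No,Zl}. Measuring fronts against one of their level
sets is an idea of Nolen \cite{No} and, at the critical parameter, of
\cite{HRS}. The process $W$ is essentially the barrier of \cite{CD,DS}, where
dyadic scales are also used from both ends. Linear problems with a moving
Dirichlet boundary serve as subsolutions in \cite{Ga,HNRR}, and \cite{HNRR}
differentiates in the spectral parameter in the periodic case. Trigonometric
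profiles in tubes of varying width appear in Harris and Roberts \cite{HR}.
Squaring the profile to cope with a rough diffusion coefficient is the barrier
device familiar from Krylov and Safonov \cite{KS}. Lemma~\ref{le:gordin} is
Gordin's martingale approximation \cite{Go}, and the shift in the third step is
modeled on Kesten's proof of a ratio limit theorem \cite{Ke}. Our contribution
is to reduce the barrier estimate to an energy bound, to feed that bound
directly into the PDE, and to replace the perturbation lemmas by the third
step.

No estimate from \cite{DS} or \cite{CDS} is used. Besides textbook facts on
Brownian motion and the ergodic theorem, we rely on the results stated in
Appendix~\ref{app}. We do not revisit the theorem of \cite{DS} on the
fluctuations of $\ln u(t,vt)$, which is not needed here.

\subsection{Conventions}

The letters $c$ and $C$ stand for positive, finite, non-random constants that
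may change from line to line. They depend only on the law of $\xi$ unless we say
otherwise. In Section~\ref{sec:exp} they may also depend on $\lambda$.

\section{Technical tools}

\subsection{Exponential solutions}\label{sec:exp}

Let $\lambda>\es$ and $\phi:=e^{-\Phi_\lambda}$. If $\tau$ is the exit time
from a bounded interval containing $x$, then \eqref{eq:Phi} and the strong
Markov property give
$\phi(x)=E_x[e^{\int_0^\tau(\xi(B_s)-\lambda)\diff s}\phi(B_\tau)]$. This is the
Feynman-Kac formula for a Dirichlet problem, so $\phi\in C^2(\R)$ and
$\frac12\phi''+\xi\phi=\lambda\phi$. Thus
\[
h_\lambda(t,x):=e^{\lambda t-\Phi_\lambda(x)}
\]
solves the differential equation in \eqref{PAM}. By It\^o's formula,
$e^{\int_0^t(\xi(B_s)-\lambda)\diff s}\phi(B_t)$ is a positive local martingale,
hence a supermartingale. Since $\phi\ge\one_{(-\infty,0]}$ and
$\widetilde F\le1$, we obtain from \eqref{eq:FKu} and \eqref{eq:FKw} that
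\begin{equation}\label{eq:upper}
u\le C'h_\lambda\qquad\text{and}\qquad w\le h_\lambda.
\end{equation}
Set $b_\lambda:=\Phi_\lambda'$, $b_-:=\sqrt{2(\lambda-\es)}$ and
$b_+:=\sqrt{2(\lambda-\ei)}$. By \eqref{eq:Phi}, the process $b_\lambda$ is
stationary, and $b_\lambda(x)$ depends only on $\xi|_{[x,\infty)}$.

\begin{lemma}\label{le:ode}
\begin{enumerate}
\item[(a)] The derivative $\theta_\lambda:=\partial_\lambda b_\lambda$ exists,
and
\begin{equation}\label{eq:ode}
b_-\le b_\lambda\le b_+,\qquad
\frac1{b_+}\le\theta_\lambda\le\frac1{b_-},\qquad
\theta_\lambda'=2b_\lambda\theta_\lambda-2.
\end{equation}
Moreover, $\mu(\lambda)=\E[b_\lambda(0)]$ and
$\mu'(\lambda)=\E[\theta_\lambda(0)]$.
\item[(b)] Let $\tilde b_\lambda$ and $\tilde\theta_\lambda$ be computed from
the potential $\tilde\xi:=\xi(\cdot\wedge j)$. Then for all $x\in\R$,
\[
|b_\lambda(x)-\tilde b_\lambda(x)|+|\theta_\lambda(x)-\tilde\theta_\lambda(x)|
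\le Ce^{-b_-(j-x)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bounds on $b_\lambda$ follow from \eqref{eq:Phi}, \eqref{BDD} and
\begin{equation}\label{eq:laplace}
E_x[e^{-aH_y}]=e^{-\sqrt{2a}\,(x-y)},\qquad a>0,\ y\le x.
\end{equation}
The equation for $\phi$ reads $b_\lambda'=b_\lambda^2-2(\lambda-\xi)$. Recall
that for bounded continuous $p$ and $q$ with $\inf p>0$, the only bounded
solution of $y'=py-q$ is
\begin{equation}\label{eq:duhamel}
y(x)=\int_x^\infty q(z)\,e^{-\int_x^zp}\diff z.
\end{equation}
The quotient $(b_{\lambda'}-b_\lambda)/(\lambda'-\lambda)$ is such a solution,
with $p=b_\lambda+b_{\lambda'}$ and $q=2$. It is therefore uniformly bounded as
$\lambda'\to\lambda$. Hence $b_{\lambda'}\to b_\lambda$ uniformly, and the
quotient converges to \eqref{eq:duhamel} with $p=2b_\lambda$ and $q=2$. This
proves \eqref{eq:ode}. The last two identities follow from stationarity and
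bounded convergence.

(b) Apply \eqref{eq:duhamel} to $b_\lambda-\tilde b_\lambda$, with
$p=b_\lambda+\tilde b_\lambda\ge2b_-$ and $q=2(\tilde\xi-\xi)$. Then apply it to
$\theta_\lambda-\tilde\theta_\lambda$, with $p=2b_\lambda$ and
$q=2(\tilde b_\lambda-b_\lambda)\tilde\theta_\lambda$. In both cases
$|q(z)|\le Ce^{-b_-(j-z)}$ for all $z$, which gives the claim.
\end{proof}

\subsection{The critical parameter}

\begin{lemma}\label{le:crit}
Under \eqref{VEL} there exists $\lambda>\es$ such that
$\lambda\mu'(\lambda)=\mu(\lambda)$.
\end{lemma}

\begin{proof}
By the ergodic theorem, $\Phi_\lambda(x)/x\to\mu(\lambda)$ $\p$-a.s.\ as
$x\to\infty$. Hence \eqref{eq:upper} gives
\begin{equation}\label{eq:v0}
0=\Lambda(v_0)\le\lambda-v_0\mu(\lambda)\qquad\text{for all }\lambda>\es.
\end{equation}
For $\lambda$ close to $\es$, condition \eqref{VEL} now yields
$\mu(\lambda)/\lambda\le1/v_0<\mu'(\lambda)$. So the positive function
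$\mu(\lambda)/\lambda$ is increasing near $\es$. It vanishes at infinity because
$\mu(\lambda)\le\sqrt{2\lambda}$. It therefore has a maximum in $(\es,\infty)$,
and any maximizer has the required property.
\end{proof}

From now on we fix this $\lambda$, drop it from the notation, and put
\[
T(x):=\frac{\Phi(x)}{\lambda},\qquad
\Theta(x):=\int_0^x\theta(z)\diff z,\qquad W:=\Theta-T.
\]
By \eqref{eq:ode}, the functions $T$, $X=T^{-1}$ and $\Theta$ are increasing
bijections of $\R$ with continuous derivatives in $[c,C]$. Note that
$h(t,x)\le1$ if and only if $x\ge X(t)$. The process $W$ is Lipschitz and has
stationary increments. By the choice of $\lambda$, these are centered.

\subsection{A majorant of logarithmic energy}

The next lemma contains all that the proof of Theorem~\ref{th:main} needs to
know about the fluctuations of the medium.

\begin{lemma}\label{le:maj}
There is a $\p$-a.s.\ finite random variable $\mathcal N$ such that for every
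integer $n\ge\mathcal N$ there is a continuous, piecewise linear function
$\Wb\ge W$ on $[0,n]$ with
\begin{equation}\label{eq:maj}
\Wb(0)-W(0)\le C,\qquad \Wb(n)-W(n)\le C,\qquad
\int_0^n\Wb'(x)^2\diff x\le C\ln n.
\end{equation}
\end{lemma}

We use the following approximation, which is proved afterwards.

\begin{lemma}\label{le:gordin}
Let $Z(x)$ be either $W(x)$ or $\Phi(x)-\mu x$. There is a stationary ergodic
sequence $(D_k)_{k\in\Z}$ such that $D_k$ is $\F^k$-measurable, $|D_k|\le C$,
$\E[D_k\,|\,\F^{k+1}]=0$, and
\[
\Big|Z(x)-\sum_{0\le k<\lfloor x\rfloor}D_k\Big|\le C\qquad\text{for all }x\ge0.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:maj}]
Let $n\ge6$, and let $p\ge1$ be the integer with $3\cdot2^p\le n<6\cdot2^p$. The
points
\[
0,\ 1,\ 2,\ 4,\ \dots,\ 2^p,\ n-2^p,\ \dots,\ n-4,\ n-2,\ n-1,\ n
\]
divide $[0,n]$ into $J=2p+3$ closed intervals $I_1,\dots,I_J$, numbered from
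left to right. Adjacent intervals have lengths within a factor $8$ of each
other, and $2^J\le n^2$. Set
\[
o_j:=\max_{I_j}W-\min_{I_j}W,\qquad o_0:=o_{J+1}:=0,\qquad
\mathcal E_n:=\sum_{j=1}^J\frac{o_j^2}{|I_j|}.
\]

Let $I_j=[k,l]$. By Lemma~\ref{le:gordin},
$o_j\le C+2\max_{k\le i<l}|D_i+\dots+D_{l-1}|$. Given $\F^l$, and with $i$
decreasing, these sums form a centered martingale with bounded increments.
Azuma's inequality \eqref{eq:azuma} gives
$\p(o_j^2\ge r|I_j|\,|\,\F^l)\le Ce^{-cr}$ for all $r\ge0$. Hence there is a
constant $\kappa>0$ with
\[
\E\big[e^{\kappa o_j^2/|I_j|}\,\big|\,\F^l\big]\le2.
\]
The variables $o_{j+1},\dots,o_J$ are $\F^l$-measurable. Applying this bound for
$j=1,\dots,J$ in turn, we get $\E[e^{\kappa\mathcal E_n}]\le2^J\le n^2$. By
Markov's inequality and the Borel-Cantelli lemma, $\p$-a.s.\ we have
$\kappa\mathcal E_n\le4\ln n$ for all large $n$.

At each division point, let $\Wb$ be the maximum of $W$ over the one or two
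intervals that contain the point, and interpolate linearly. The values of $\Wb$
at both endpoints of $I_j$ then lie between $\max_{I_j}W$ and
$\max_{I_j}W+\max\{o_{j-1},o_{j+1}\}$. Consequently, $\Wb\ge W$ and
\[
\int_0^n\Wb'(x)^2\diff x\le\sum_{j=1}^J\frac{o_{j-1}^2+o_{j+1}^2}{|I_j|}
\le16\,\mathcal E_n.
\]
The bounds at $0$ and $n$ hold because $|I_1|=|I_J|=1$ and $W$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:gordin}]
The increments $\rho_i:=Z(i+1)-Z(i)$ are stationary, bounded, centered and
$\F^i$-measurable. Let $k\ge1$ and $j:=\lfloor k/2\rfloor$. By
Lemma~\ref{le:ode}(b), $\rho_0$ differs by at most $Ce^{-cj}$ from a bounded
$\F_j$-measurable variable. So \eqref{MIX} gives
\[
\big|\E[\rho_0\,|\,\F^k]\big|\le C\psi(\lceil k/2\rceil)+Ce^{-ck},
\]
which is summable in $k$. Thus $G_k:=\sum_{i<k}\E[\rho_i\,|\,\F^k]$ satisfies
$|G_k|\le C$. Put $D_k:=\rho_k+G_k-G_{k+1}$. This is a fixed measurable function
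of $\xi(k+\cdot)|_{[0,\infty)}$, and
\[
\E[D_k\,|\,\F^{k+1}]=\sum_{i\le k}\E[\rho_i\,|\,\F^{k+1}]-G_{k+1}=0.
\]
Finally, $Z(n)=D_0+\dots+D_{n-1}+G_n-G_0$, and $Z$ is Lipschitz.
\end{proof}

\section{A perturbation result for the PAM}

This section prepares the middle inequality in \eqref{eq:chain}. The only
property of the medium that it uses is \eqref{BDD}.

\begin{proposition}\label{pr:pert}
There is a constant $C_2$, depending also on $\delta'$, such that for all $t>0$
and $1\le y\le x$,
\begin{equation}\label{eq:pert}
w(t,x)\le C_2\,e^{-c(x-y)}\big(u(t,y)+e^{-cy}h(t,y)\big).
\end{equation}
\end{proposition}

We compare both solutions with
\[
U(t,x):=E_x\Big[e^{\int_0^{H_0}\xi(B_s)\diff s};\,H_0\le t\Big],
\qquad x>0,\ t\in\R.
\]
Set $\delta:=(\lambda-\es)/3$. The next lemma says that, up to an error term,
$U$ grows in time at a rate strictly larger than $\es$. We first show how it
implies the proposition.

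\begin{lemma}\label{le:ratio}
For all $t>0$, $y\ge1$ and $r\ge0$,
\[
U(t-r,y)\le Ce^{-(\es+\delta)r}\big(U(t,y)+e^{-cy}h(t,y)\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pr:pert}]
Both initial conditions vanish on $(0,\infty)$. Apply the strong Markov property
at $H_0$ in \eqref{eq:FKu} and \eqref{eq:FKw}. Using $w\le1$,
$\widetilde F\le1$ and
\[
\inf_{s\ge0}u(s,0)\ge\inf_{s\ge0}\delta'e^{\ei\,s}P_0(B_s\in[-\delta',0])
=:c(\delta')>0,
\]
we obtain
\begin{equation}\label{eq:wUu}
w(t,x)\le U(t,x)\le u(t,x)/c(\delta')\qquad\text{for all }t,x>0.
\end{equation}
Now apply the strong Markov property at $H_y$, followed by
Lemma~\ref{le:ratio} and $\xi\le\es$:
\[
U(t,x)=E_x\Big[e^{\int_0^{H_y}\xi(B_s)\diff s}\,U(t-H_y,y)\Big]
\le CE_x\big[e^{-\delta H_y}\big]\big(U(t,y)+e^{-cy}h(t,y)\big).
\]
Together with \eqref{eq:laplace} and \eqref{eq:wUu}, this proves
\eqref{eq:pert}.
\end{proof}

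\begin{proof}[Proof of Lemma~\ref{le:ratio}]
Let $\widehat P$ be the probability measure with density
$\exp\{\Phi(y)+\int_0^{H_0}(\xi(B_s)-\lambda)\diff s\}$ with respect to $P_y$.
With $q(r):=e^{-\lambda r}\one_{\{r\ge0\}}\in[0,1]$, we have
\[
V(s):=\frac{U(s,y)}{h(s,y)}=\widehat E\big[q(s-H_0)\big],\qquad s\in\R.
\]
Let $n:=\lfloor y\rfloor$ and $\tau_i:=H_{i-1}-H_i$, so that
$H_0=H_n+\tau_1+\dots+\tau_n$. The pieces of the path between these hitting
times are independent under $P_y$, and the density of $\widehat P$ factorizes
over them. Hence $H_n,\tau_1,\dots,\tau_n$ are independent under $\widehat P$.
The factor belonging to $\tau_i$ is at least $e^{-\lambda\tau_i}$, since $\Phi$
is increasing and $\xi>0$. So under $\widehat P$, the variable $\tau_i$ has a
Lebesgue density $p_i$ with
\[
p_i(r)\ge e^{-\lambda r}\,(2\pi r^3)^{-1/2}e^{-1/(2r)}\ge c
\qquad\text{for }r\in[1,3].
\]
Define
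\[
A_k:=\frac1n\sum_{i=1}^n\frac{\one_{[k,k+1]}(\tau_i)}{p_i(\tau_i)},
\qquad k=1,2.
\]
Then
\begin{equation}\label{eq:swap}
\widehat E\big[q(s-1-H_0)A_1\big]=\widehat E\big[q(s-H_0)A_2\big].
\end{equation}
Indeed, after integrating out $\tau_i$, the $i$-th summand on either side equals
$\frac1n\widehat E\int_2^3q(s-(H_0-\tau_i)-r)\diff r$.

Each $A_k$ is an average of $n$ independent variables with mean one and values
in $[0,C]$. By \eqref{eq:azuma}, the events $\{A_1<e^{-\delta}\}$ and
$\{A_2>e^\delta\}$ have $\widehat P$-probability at most $Ce^{-cy}$. Thus
\eqref{eq:swap} yields
\[
V(s-1)\le e^{2\delta}V(s)+Ce^{-cy}\qquad\text{for all }s\in\R.
\]
Iterating and summing a geometric series, we get
$V(t-r)\le e^{2\delta r}(V(t)+Ce^{-cy})$ for integers $r\ge0$. Multiplication by
$h(t-r,y)=e^{-\lambda r}h(t,y)$ gives the claim for these $r$, because
$\lambda-2\delta=\es+\delta$. It extends to real $r$ since $U$ is non-decreasing
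in time.
\end{proof}

\section{Log-distance of the two fronts}

It remains to bound $w$ from below. We show that $w$ reaches the level $\e$ at
$x$ at most logarithmically later than the reference front arrives there.

\begin{proposition}\label{pr:inv}
There is a constant $C_3$, depending only on the law of $\xi$, such that the
following holds for all $F$, $w_0$ and $\e$ as in Theorem~\ref{th:main}.
$\p$-a.s., for all $x$ large enough,
\[
w(t,x)\ge\e\qquad\text{for all }t\ge T(x)+C_3\ln x.
\]
\end{proposition}

The proof occupies the next two subsections. We will use twice that, by
\eqref{eq:FKw} and the Markov property,
\begin{equation}\label{eq:heat}
w(s+1,x)\ge E_x[w(s,B_1)],\qquad s\ge0,\ x\in\R.
\end{equation}

\subsection{An explicit subsolution}

\begin{lemma}\label{le:seed}
There are a constant $\gamma>0$, depending only on the law of $\xi$, and a
non-random $n_0=n_0(F,w_0)$ such that for all integers
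$n\ge\mathcal N\vee n_0$ we have $w(T(n)+1,\cdot)\ge n^{-\gamma}$ on a
subinterval of $[n,n+C]$ of length $c$.
\end{lemma}

\begin{proof}
\emph{1) A change of variables.} Write
$\mathcal L:=\partial_s-\frac12\partial_x^2-\xi(x)$. We have $\mathcal Lh=0$ and
$h_x=-bh$. For a $C^{1,2}$ function $Q(s,y)$, evaluated at $y=\Theta(x)-s$, it
follows that
\begin{equation}\label{eq:conj}
\frac{\mathcal L(hQ)}{h}
=Q_s-\tfrac12\theta^2Q_{yy}+\big(b\theta-\tfrac12\theta'-1\big)Q_y
=Q_s-\tfrac12\theta^2Q_{yy}.
\end{equation}
The first order term has vanished by \eqref{eq:ode}.

\emph{2) The tube.} Let $t:=T(n)\in[cn,Cn]$, and take $\Wb$ from
Lemma~\ref{le:maj}. For $s\in[0,t]$, set
\[
f(s):=\Wb(X(s)),\qquad R(s):=\sqrt{1+\min\{s,t-s\}},\qquad
z:=\frac{\Theta(x)-s-f(s)}{R(s)},
\]
and let $\mathcal D:=\{(s,x):0\le s\le t,\ 0\le z\le\pi\}$. On $\mathcal D$,
\[
\Theta(x)\ge s+f(s)\ge s+W(X(s))=\Theta(X(s)).
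\]
Hence $x\ge X(s)$, and so
\begin{equation}\label{eq:hle1}
h\le1\qquad\text{on }\mathcal D.
\end{equation}
Since $R(0)=R(t)=1$, the first two bounds in \eqref{eq:maj} show that the
sections of $\mathcal D$ at times $0$ and $t$ lie in $[0,C]$ and $[n,n+C]$,
respectively. Define
\[
g(s):=\int_0^s\Big(b_+^2\big(|f'|+\pi|R'|\big)^2+\frac1{b_-^2R^2}+\frac1t\Big)
\diff r.
\]
We have $\int_0^t(f')^2\le C\ln n$ by \eqref{eq:maj} and $X'\le C$. Also,
$|R'|=1/(2R)$ and $\int_0^tR^{-2}=2\ln(1+t/2)$. Therefore,
\begin{equation}\label{eq:g}
g(t)\le C\ln n.
\end{equation}

\emph{3) The subsolution.} On $\mathcal D$, let
\[
\wu(s,x):=t^{-2}\,h(s,x)\,Q,\qquad Q:=e^{-g(s)}\sin^2z.
\]
Abbreviate $A:=f'+zR'$. Away from the finitely many times at which $f$ or $R$
has a corner, we compute in the variables $(s,y)$ that
\begin{align*}
e^{g}\big(Q_s-\tfrac12\theta^2Q_{yy}\big)
&=-g'\sin^2z-\frac{2A}{R}\sin z\cos z+\frac{\theta^2}{R^2}(\sin^2z-\cos^2z)\\
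&=-\Big(\frac\theta R\cos z+\frac A\theta\sin z\Big)^2
+\Big(\frac{A^2}{\theta^2}+\frac{\theta^2}{R^2}-g'\Big)\sin^2z
\ \le\ -\frac1t\sin^2z.
\end{align*}
The last step uses \eqref{eq:ode} and the definition of $g$. By
\eqref{eq:conj}, we get $\mathcal L\wu\le-\wu/t$, while \eqref{eq:hle1} gives
$\wu\le t^{-2}$. If $t\ge1\vee K\es$, then \eqref{eq:K} yields
\[
\wu_s-\tfrac12\wu_{xx}\le\xi\,\wu-\wu/t\le\xi\,(\wu-K\wu^2)\le\xi F(\wu).
\]

\emph{4) Comparison.} The function $\wu$ vanishes on the lateral boundary of
$\mathcal D$. By \eqref{eq:heat}, $w(1,x)\ge E_x[w_0(B_1)]$, and the right-hand
side is a non-random, continuous and positive function of $x$. So for $n_0$
large, $w(1,\cdot)\ge t^{-2}\ge\wu(0,\cdot)$ on the initial section of
$\mathcal D$. Lemma~\ref{le:comp} now gives $w(1+s,x)\ge\wu(s,x)$ on
$\mathcal D$.

At time $s=t$, the condition $z\in[\pi/4,3\pi/4]$ defines a subinterval of
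$[n,n+C]$ of length at least $b_-\pi/2$. On this interval,
$h(t,x)=e^{\Phi(n)-\Phi(x)}\ge c$, and hence $\wu\ge c\,t^{-2}e^{-g(t)}$. The
claim follows from \eqref{eq:g}.
\end{proof}

\subsection{Amplification}

\begin{lemma}\label{le:amp}
There are non-random $\ell>0$ and $a_*\in(0,\e)$, depending also on $F$ and
$\e$, with the following property. If $s_0>0$, $a_0\in(0,a_*]$ and
$w(s_0,\cdot)\ge a_0$ on $[x_0-\ell,x_0+\ell]$, then
\[
w(s,x_0)\ge\e\qquad\text{for all }s\ge s_0+\frac3{\ei}\ln\frac1{a_0}.
\]
\end{lemma}

\begin{proof}
The function $\alpha(a):=\min_{[0,a]}\widetilde F$ is continuous, positive and
non-increasing on $[0,\e]$, with $\alpha(0)=1$. Define $\ell$ by
$\pi^2/(8\ell^2)=\frac12\ei\,\alpha(\e)$. Let $a(s_0)=a_0$, let
$a'=\frac12\ei\,\alpha(a)a$ until $a$ reaches $\e$, and keep $a$ constant
afterwards. For $|x-x_0|\le\ell$, the function
$\wu(s,x):=a(s)\cos\big(\pi(x-x_0)/(2\ell)\big)$ satisfies
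\[
\wu_s-\tfrac12\wu_{xx}=\Big(\frac{a'}a+\frac{\pi^2}{8\ell^2}\Big)\wu
\le\ei\,\alpha(a)\,\wu\le\xi F(\wu).
\]
By Lemma~\ref{le:comp}, $w(s,x_0)\ge a(s)$ for all $s\ge s_0$. The time that $a$
needs to reach $\e$ is $\frac2\ei\int_{a_0}^\e\frac{\diff r}{r\alpha(r)}$, which
is asymptotic to $\frac2\ei\ln\frac1{a_0}$ as $a_0\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:inv}]
Let $n:=\lfloor x\rfloor$ be large. By Lemma~\ref{le:seed} and \eqref{eq:heat},
\[
w(T(n)+2,\cdot)\ge c(\ell)\,n^{-\gamma}\ge n^{-\gamma-1}
\qquad\text{on }[x-\ell,x+\ell].
\]
By Lemma~\ref{le:amp}, $w(t,x)\ge\e$ for all
$t\ge T(n)+2+3(\gamma+1)\ei^{-1}\ln n$. Since $T(n)\le T(x)$, we may take
$C_3:=1+3(\gamma+1)/\ei$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{1) The last inequality in \eqref{eq:chain}.} For $x\ge X(t)$ we have
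$h(t,x)\le e^{-b_-(x-X(t))}$. So \eqref{eq:upper} gives, for all $t\ge0$,
\begin{equation}\label{eq:up}
\mb(t)\le X(t)+b_-^{-1}\max\{\ln(C'/M),0\},\qquad
m(t)\le X(t)+b_-^{-1}\ln(1/\e).
\end{equation}

\emph{2) The first inequality.} Let $x_t:=X(t-2C_3\ln t)$. Then $x_t\to\infty$,
and $x_t\le t^2$ for large $t$, so that $T(x_t)+C_3\ln x_t\le t$.
Proposition~\ref{pr:inv} and $X'\le\lambda/b_-$ imply that $\p$-a.s., for all
large $t$,
\begin{equation}\label{eq:low}
m(t)\ge x_t\ge X(t)-C_1\ln t,\qquad C_1:=2C_3\lambda/b_-.
\end{equation}

\emph{3) The middle inequality.} With $C_2$ and $c$ as in \eqref{eq:pert},
choose a non-random $d>0$ such that $\e e^{cd}\ge C_2(M+1)$. Let $t$ be large
and put $y:=m(t)-d$. By \eqref{eq:up} and \eqref{eq:low}, $m(t)$ is finite, so
$w(t,m(t))\ge\e$ by continuity. Proposition~\ref{pr:pert} with $x=m(t)$ gives
\[
u(t,y)+e^{-cy}h(t,y)\ge M+1.
\]
By \eqref{eq:low}, $y$ grows at least linearly in $t$, whereas
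$h(t,y)\le e^{b_+(C_1\ln t+d)}$ grows at most polynomially. Hence
$e^{-cy}h(t,y)\le1$ for large $t$. It follows that $u(t,y)\ge M$, and thus
$\mb(t)\ge m(t)-d$.

This proves \eqref{eq:chain} and \eqref{eq:main}. The threshold $\mathcal T$
depends on the realization of $\xi$ only through $\mathcal N$. Finally, if
$w_0=u_0$, then $w\le u$ by \eqref{eq:FKu} and \eqref{eq:FKw}. For $M\le\e$,
this gives $m(t)\le\mb(t)$ for all $t\ge0$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:inv}}

\begin{proof}[Proof of Corollary~\ref{cor:inv}]
We first show that $v:=\lambda/\mu$ equals $v_0$. By \eqref{eq:v0}, $v_0\le v$.
Let $0<v'<v$. Since $T(x)/x\to1/v$, Proposition~\ref{pr:inv} and \eqref{eq:wUu}
give $u(t,v't)\ge c(\delta')\e$ for large $t$. So $\Lambda(v')\ge0$ and
$v'\le v_0$. Hence $v=v_0$.

Apply Lemma~\ref{le:gordin} to $Z(x)=\Phi(x)-\mu x$. By orthogonality,
$\varsigma^2:=\E[D_0^2]=\lim_n\frac1n\operatorname{Var}\Phi(n)$. The sequence
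$(D_{-k})_k$ consists of stationary ergodic martingale differences, so it obeys
the invariance principle recalled in Appendix~\ref{app}. By stationarity and the
invariance of Brownian increments under time reversal, so does $(D_k)_k$. Thus
$x\mapsto n^{-1/2}Z(nx)$ converges in distribution to $\varsigma$ times a
Brownian motion. Now
\[
X(t)-v_0t=-Z(X(t))/\mu,
\]
and $\p$-a.s.\ $X(nt)/n\to v_0t$ locally uniformly in $t$. The first assertion
follows by a change of time, with $\sigma^2=v_0\varsigma^2/\mu^2$. The second
follows from \eqref{eq:chain} for times after $\mathcal T$, and from
\eqref{eq:up} for earlier times.
\end{proof}

\appendix
\section{Appendix}\label{app}

\subsection{Standard results}

\emph{Solutions to \eqref{KPP}} \cite[Theorem~7.4.1]{Fr}. Let $\xi$ be bounded
and H\"older continuous, let $F$ satisfy \eqref{SC}, and let $w_0:\R\to[0,1]$ be
measurable. Then \eqref{eq:FKw} has a unique solution with values in $[0,1]$,
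and it is continuous on $(0,\infty)\times\R$. If $w_0$ is continuous, then $w$ is
of class $C^{1,2}$ on $(0,\infty)\times\R$ and solves \eqref{KPP} classically.

By the Markov property, $w(s+\cdot,\cdot)$ is the solution with initial
condition $w(s,\cdot)$. Hence $w$ is classical on $(0,\infty)\times\R$ for every
measurable $w_0$.

\medskip\noindent
\emph{The Azuma-Hoeffding inequality.} If $(S_k)_{0\le k\le N}$ is a martingale
with $S_0=0$ and increments bounded by $a$ in absolute value, then
\begin{equation}\label{eq:azuma}
P\Big(\max_{k\le N}|S_k|\ge r\Big)\le2e^{-r^2/(2Na^2)},\qquad r\ge0.
\end{equation}

\medskip\noindent
\emph{The martingale invariance principle} \cite[Theorem~18.3]{Bi}, used only
for Corollary~\ref{cor:inv}. The partial sums of stationary ergodic martingale
differences of variance $\varsigma^2<\infty$ converge in distribution, after
diffusive rescaling, to $\varsigma$ times a standard Brownian motion.

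\subsection{Comparison in a tube}

For completeness, we include the form of the maximum principle used above.

\begin{lemma}\label{le:comp}
Let $w$ be a classical solution to \eqref{KPP} with values in $[0,1]$, defined
on a neighborhood of
$\mathcal D=\{(s,x):s_0\le s\le s_1,\ l(s)\le x\le r(s)\}$, where $l<r$ are
continuous. Let $\wu:\mathcal D\to[0,1]$ be continuous, vanish for
$x\in\{l(s),r(s)\}$, and satisfy $\wu(s_0,\cdot)\le w(s_0,\cdot)$. Assume that,
apart from finitely many times, $\wu$ is of class $C^{1,2}$ in the interior of
$\mathcal D$ and satisfies $\wu_s-\frac12\wu_{xx}\le\xi F(\wu)$. Then $\wu\le w$
on $\mathcal D$.
\end{lemma}

\begin{proof}
By continuity and induction over the exceptional times, we may assume that the
differential inequality holds for all $s\in(s_0,s_1]$. Let $d:=\wu-w$ and
$\kappa>\es\max|F'|$. Suppose that $e^{-\kappa s}d$ has a positive maximum on
$\mathcal D$. It is attained at a point with $s>s_0$ and $l(s)<x<r(s)$. At this
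point $d>0$, $d_s\ge\kappa d$ and $d_{xx}\le0$. This contradicts
$d_s-\frac12d_{xx}\le\xi\,(F(\wu)-F(w))\le\es\max|F'|\,d$.
\end{proof}

\end{document}
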